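\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\newcommand{\diag}{{\rm diag}\,}
\newcommand{\ord}{{\rm ord}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\def\eps{\varepsilon}

\title{Stabilization of Entropy Rate Expansions in Hidden Markov Chains:
a Criterion and Sharp Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle\thispagestyle{empty}

\begin{abstract}
Let a hidden Markov chain depend analytically on a parameter $\eps$. Han and
Marcus proved that at a ``Black Hole,'' and later at a ``weak Black Hole,'' each
coefficient in the expansion of the entropy rate is already given by the
conditional entropy $H_n$ for a finite $n$. At a weak Black Hole they obtained
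the expansion up to $O(\eps^{k+1})$ from $n=6k+6$. We determine exactly which
analytic families stabilize in this way, assuming neither positivity nor
irreducibility. If a family of rank $d$ stabilizes at all, then $n=d(d-1)(k+1)$
suffices, and at a weak Black Hole $n=2k+2$ suffices. Both lengths are optimal
for every $k$. We also give a sharp extension of the Black Hole theorem for
partial derivatives, compute these derivatives in a number of operations
polynomial in their order, and find the exact stabilizing lengths for binary
symmetric noise.
\end{abstract}

\section{Introduction}

Let $Y$ be a stationary Markov chain on $\{1,\dots,B\}$, with transition matrix
$\Delta$ and stationary vector $\pi$. A map $\Phi$ from the states to
$\{1,\dots,A\}$ gives the hidden Markov chain $Z=\Phi(Y)$. Write $\Delta_a$ for
the matrix obtained from $\Delta$ by setting to zero each column $j$ with
$\Phi(j)\neq a$. A word $w=w_1\cdots w_n$, of length $|w|=n$, then has
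probability
$$
p(w)=\pi\Delta_w\one, \qquad \Delta_w=\Delta_{w_1}\cdots\Delta_{w_n}.
$$
The conditional entropies $H_n=H(Z_0|Z_{-n}^{-1})$ decrease to the entropy rate
$H=H(Z)$. Logarithms are natural.

Let $\cO$ be the ring of real power series in $\eps$ that converge near $0$, and
let $\ord$ denote order of vanishing at $0$. We call $Z$ an {\em analytic
family} if $\Phi$ is fixed, the entries of $\Delta$ and $\pi$ lie in $\cO$, and
for small $\eps>0$ the matrix $\Delta(\eps)$ is stochastic with stationary
probability vector $\pi(\eps)$. If $\Delta(\eps)$ is irreducible for $\eps>0$,
the condition on $\pi$ is automatic, because
\begin{equation}\label{stationary}
\pi=\one^t(I-\Delta+\one\one^t)^{-1}
\end{equation}
is meromorphic at $0$ and bounded for $\eps>0$.

Each $p(w)$ is either identically zero or a power of $\eps$ times a series with
positive constant term. Hence there is a unique convergent expansion
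$$
H_n=\sum_{j\geq 1} f_{n,j}\,\eps^j\log\eps+\sum_{j\geq 0} g_{n,j}\,\eps^j .
$$
We say that the family {\em stabilizes} if, for every $j$, both $f_{n,j}$ and
$g_{n,j}$ are independent of $n$ for large $n$. For $k\geq 0$, the {\em
stabilizing length} is
$$
L(k)=\inf\{n : H_n-H=O(\eps^{k+1})\}.
$$
Here and below $\eps\downarrow 0$, and implied constants may depend on $n$. If
$L(k)$ is finite, then for every $n\geq L(k)$,
$$
H=\sum_{j=1}^{k+1} f_{n,j}\,\eps^j\log\eps+\sum_{j=0}^{k} g_{n,j}\,\eps^j
+O(\eps^{k+1}).
$$

Stabilization was observed by Zuk, Kanter and Domany~\cite{zkd} and proved in
two regimes by Zuk, Domany, Kanter and Aizenman~\cite{zdka1,zdka2}. Han and
Marcus~\cite{hm07} proved $L(k)\leq\lceil (k+1)/2\rceil$, and its analogue for
several parameters, at a {\em Black Hole}: each $\Delta_a(0)$ has rank one, and
each of its columns is positive or zero. In~\cite{hm10} they proved
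$L(k)\leq 6k+6$ at a {\em weak Black Hole}, where each $\Delta_a(0)$ has rank at
most one, provided $\Delta(\eps)$ is irreducible for $\eps>0$. To our knowledge
this is the best earlier bound in that setting; see also~\cite{hm12} for
input-restricted channels. Stabilization is known to fail in some regimes, such
as that of rare transitions (see the conclusion of~\cite{zdka2}).

In Section~\ref{general} we prove our main result, a necessary and sufficient
condition for an arbitrary analytic family to stabilize
(Theorem~\ref{criterion}). It shows that every stabilizing family satisfies
$L(k)\leq d(d-1)(k+1)$, where $d\leq B$ is the rank of the family. At a weak
Black Hole we replace $6k+6$ by $2k+2$ (Theorem~\ref{length}). We then extend
the theorem of~\cite{hm07} on partial derivatives (Theorem~\ref{derivatives})
and show that all of these bounds are attained (Theorem~\ref{sharp}). Finally,
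we compute the derivatives in polynomially many operations, instead of
exponentially many (Theorem~\ref{fast}).

In Section~\ref{binary} we find $L(k)$ exactly for every irreducible binary
Markov chain observed in binary symmetric noise. The length $2k+2$ is already
necessary there.

\section{Stabilizing Property in General Analytic Families}\label{general}

A {\em representation} of dimension $d$ of an analytic family consists of a row
vector $\alpha$, $d\times d$ matrices $T_1,\dots,T_A$ and a column vector
$\beta$, all with entries in $\cO$, such that $p(w)=\alpha T_w\beta$ for every
word $w$, including the empty word. The entries may have either sign. For
$\ell\geq 1$, the representation has {\em depth at most $\ell$} if
$$
{\rm rank}\; T_w(0)\leq 1 \qquad\mbox{whenever } |w|=\ell .
$$
The depth of $\Delta(0)$ means that of the representation $(\pi,\Delta_a,\one)$.
Thus the weak Black Holes are the matrices of depth one.

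For example, send a binary Markov chain of order $\ell$, possibly with forbidden
words, through a binary symmetric channel with crossover probability $\eps$. Take
as hidden state the last $\ell$ inputs and the current noise bit. At $\eps=0$,
any $\ell$ consecutive outputs reveal the state. So $\Delta_w(0)$ has at most one
nonzero column when $|w|=\ell$, and the depth is at most $\ell$.

\subsection{The criterion}

For a matrix $M$, let $\Lambda^2M$ be the matrix of its $2\times 2$ minors. The
Cauchy--Binet formula says that $\Lambda^2(MM')=\Lambda^2M\,\Lambda^2M'$. Given
a representation, let $\tau_n$ be the least order of an entry of $\Lambda^2T_w$
over all $w$ of length $n$, with $\tau_n=\infty$ if there is no nonzero minor.
Then $\tau_{n+j}\geq\tau_n+\tau_j$, and the depth is at most $\ell$ exactly when
$\tau_\ell\geq 1$.

For letters $a,b$ and a word $w$, put
\begin{equation}\label{kappa}
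\kappa(a,w,b)=p(w)p(awb)-p(aw)p(wb)
=\det\left(\begin{bmatrix}\alpha\\ \alpha T_a\end{bmatrix} T_w
\begin{bmatrix}\beta & T_b\beta\end{bmatrix}\right).
\end{equation}
If the representation has depth at most $\ell$, Cauchy--Binet gives
\begin{equation}\label{kappaorder}
\ord\kappa(a,w,b)\geq\tau_{|w|}\geq\lfloor |w|/\ell\rfloor .
\end{equation}
Fix $\rho>0$ such that $\pi$ and $\Delta$ are holomorphic on a neighborhood of
the complex disc $|\eps|\leq\rho$. By submultiplicativity of matrix norms there
is $C\geq 1$ such that $|p(w)|\leq C^{|w|}$ and $|\kappa(a,w,b)|\leq C^{|w|+1}$
on this disc, for all $a,w,b$. When (\ref{kappaorder}) holds, the Schwarz lemma
improves the second bound to
\begin{equation}\label{schwarz}
|\kappa(a,w,b)|\leq C^{|w|+1}\,(|\eps|/\rho)^{\lfloor |w|/\ell\rfloor}.
\end{equation}

We begin with a sufficient condition. Its converse is contained in
Theorem~\ref{criterion} below.

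\begin{thm}\label{length}
If an analytic family has a representation of depth at most $\ell$, then
$$
H_n-H=O\big(\eps^{\lfloor n/\ell\rfloor/2}\big)
$$
for every $n$, and so $L(k)\leq 2\ell(k+1)$. In particular, $L(k)\leq 2k+2$ at a
weak Black Hole.
\end{thm}

\begin{proof}
The difference of consecutive conditional entropies is
\begin{equation}\label{increment}
H_n-H_{n+1}=\sum p(awb)\log\left(1+\frac{\kappa(a,w,b)}{p(aw)p(wb)}\right),
\end{equation}
summed over $a,b$ and $|w|=n$ with $p(awb)>0$. Terms with $\kappa<0$ are
negative. For the other terms we use $\log(1+t)\leq\sqrt t$, valid for $t\geq 0$
because $\log(1+s^2)$ has derivative at most $1$. We also have
$p(awb)\leq\min\{p(aw),p(wb)\}\leq\sqrt{p(aw)p(wb)}$. Together these give
\begin{equation}\label{root}
H_n-H_{n+1}\leq\sum_{a,b}\sum_{|w|=n}|\kappa(a,w,b)|^{1/2}.
\end{equation}
No probability appears in a denominator of (\ref{root}), so rare words need no
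separate treatment. Sum (\ref{root}) over the lengths $n+j$, $j\geq 0$, and apply
(\ref{schwarz}). For $0<\eps<\rho$ we get
$$
H_n-H\leq (AC)^{n+2}(\eps/\rho)^{\lfloor n/\ell\rfloor/2}
\sum_{j\geq 0}(AC)^j(\eps/\rho)^{\lfloor j/\ell\rfloor/2}.
$$
The last series converges for small $\eps$ and stays bounded as
$\eps\downarrow 0$.
\end{proof}

\begin{rem}
Han and Marcus~\cite{hm10} point out that their theorem extends to higher order
inputs by grouping symbols into blocks, which anticipates the role of finite
depth as a sufficient condition. What is new in Theorem~\ref{length} is the
exponent. Second exterior powers were used to bound conditional mutual
information, for a fixed matrix product state, in~\cite{aapk}.
\end{rem}

Finite depth of $\Delta(0)$ itself cannot be necessary for a given family to
stabilize. One can destroy it, without changing $Z$, by adjoining to $Y$ an
independent chain that is never observed. We therefore first remove the
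redundant part of the model.

Let $K$ be the field of fractions of $\cO$. A representation of dimension $d$ is
{\em reduced} if the rows $\alpha T_u$ span $K^d$ and the columns $T_v\beta$
span $K^d$, where $u$ and $v$ range over all words. In that case $d$ is the rank
over $K$ of the infinite matrix $(p(uv))_{u,v}$. We call this number the {\em
rank} of the family. It is at most the dimension of any representation, so
$d\leq B$.

Three lemmas prepare the proof of Theorem~\ref{criterion}. The first is the
classical minimization of a rational series over a principal ideal domain
(see~\cite{br}).

\begin{lem}\label{reduce}
Every analytic family has a reduced representation.
\end{lem}

\begin{proof}
Every nonzero element of $\cO$ is a unit times a power of $\eps$, so $\cO$ is a
principal ideal domain. Let $\mathcal M\subseteq\cO^B$ be the submodule generated
by the rows $\pi\Delta_u$, and let
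$$
\mathcal N=\{x\in\mathcal M: x\Delta_v\one=0 \mbox{ for all } v\}.
$$
The quotient $\mathcal M/\mathcal N$ is finitely generated and torsion free, hence
free of some rank $d$. Both $\mathcal M$ and $\mathcal N$ are invariant under
right multiplication by each $\Delta_a$. In a basis of the quotient, let $\alpha$
be the class of $\pi$, let $T_a$ be the map induced by $\Delta_a$, and let
$\beta$ be the functional $x\mapsto x\one$. Then $p(w)=\alpha T_w\beta$. The rows
$\alpha T_u$ generate $\cO^d$. No nonzero row in $\cO^d$, and hence none in
$K^d$, annihilates all the columns $T_v\beta$.
\end{proof}

The second lemma is the exterior algebra bound with which B\'eal, Jug\'e,
Gilburg, Mairesse and Perrin~\cite{bjgmp} estimate the Markov order of a single
hidden Markov chain.

\begin{lem}\label{nilpotent}
A representation of dimension $d\geq 2$ and finite depth has depth at most
$\binom d2$.
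\end{lem}

\begin{proof}
Let $V_n\subseteq\mathbb R^{\binom d2}$ be the span of the rows of the matrices
$\Lambda^2T_w(0)$ with $|w|=n$. Then $V_0$ is the whole space, and
$V_{n+1}=\sum_a V_n\,\Lambda^2T_a(0)$. So the $V_n$ decrease, and they are
constant as soon as two consecutive ones agree. Finite depth means that some
$V_n$ is zero. Hence the dimension drops at every step until it reaches zero.
\end{proof}

The third lemma bounds the error of $H_n$ from below. Put
$$
\varphi(x,y)=x\log(x/y)-x+y ,
$$
with $\varphi(0,y)=y$. For $x\in[0,1]$ and $y\in(0,1]$ we have
$\varphi(x,y)\geq (x-y)^2/2$, since $\varphi$ and $\partial_x\varphi$ vanish at
$x=y$ and $\partial_x^2\varphi=1/x\geq 1$. For $r\geq 1$, the conditional mutual
information of two blocks of length $r$, given the $n$ symbols between them, is
\begin{equation}\label{cmi}
I_{n,r}=\sum_{j=0}^{r-1}(H_{n+j}-H_{n+r+j})
=\sum \varphi\left(p(uwv),\frac{p(uw)p(wv)}{p(w)}\right).
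\end{equation}
The last sum is over $|u|=|v|=r$ and $|w|=n$ with $p(w)>0$; the linear terms of
$\varphi$ cancel in it. Every summand is nonnegative. In particular, the case
$r=1$ shows that for all $a,b$ and all $w$ with $|w|=n$ and $p(w)>0$,
\begin{equation}\label{oneword}
H_n-H\;\geq\;\varphi\left(p(awb),\frac{p(aw)p(wb)}{p(w)}\right)
\;\geq\;\frac12\,\kappa(a,w,b)^2 .
\end{equation}

\begin{lem}\label{lower}
For a reduced representation of dimension $d\geq 2$, there are integers $r\geq 1$
and $e\geq 0$ with the following property. For every $n$ with $\tau_n<\infty$
there is $c_n>0$ such that, for all sufficiently small $\eps>0$,
$$
H_n-H_{n+2r}\geq c_n\,\eps^{2\tau_n+2e}.
$$
\end{lem}

\begin{proof}
We have $\sum_a p(aw)=p(w)=\sum_a p(wa)$ for all $w$. As the representation is
reduced, this implies $\sum_a\alpha T_a=\alpha$ and $\sum_aT_a\beta=\beta$. Hence
$\alpha T_u=\sum_a\alpha T_{au}$ and $T_v\beta=\sum_aT_{va}\beta$. So for some
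$r\geq 1$, the words of length exactly $r$ already give spanning sets of rows and
of columns. Choose words $u_1,\dots,u_d$ and $v_1,\dots,v_d$ of length $r$ such
that the matrix $P$ with rows $\alpha T_{u_i}$ and the matrix $Q$ with columns
$T_{v_j}\beta$ are invertible over $K$. Then
$$
PT_wQ=\big(p(u_iwv_j)\big)_{i,j}.
$$
Choose $e_0\geq 0$ such that $\eps^{e_0}P^{-1}$ and $\eps^{e_0}Q^{-1}$ have
entries in $\cO$, and put $e=4e_0$. We have
$$
\eps^e\Lambda^2T_w=\Lambda^2(\eps^{e_0}P^{-1})\,\Lambda^2(PT_wQ)\,
\Lambda^2(\eps^{e_0}Q^{-1}).
$$
Taking a word $w$ of length $n$ that attains $\tau_n$, we see that some
$2\times 2$ minor $\mu$ of $PT_wQ$ has order at most $\tau_n+e$. In particular
$p(w)>0$ for small $\eps>0$.

By (\ref{cmi}), each entry of $PT_wQ$ is within $\sqrt{2I_{n,r}}$ of the
corresponding entry of the matrix $\big(p(u_iw)p(wv_j)/p(w)\big)_{i,j}$. The
latter has rank at most one, and both matrices have entries in $[0,1]$. Therefore
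$|\mu|\leq 4\sqrt{2I_{n,r}}$, and
$$
\mu^2\leq 32\,I_{n,r}\leq 32\,r\,(H_n-H_{n+2r}),
$$
which proves the lemma.
\end{proof}

\begin{thm}\label{criterion}
Let $Z$ be an analytic family of rank $d$, and let $(\alpha,T_a,\beta)$ be any
reduced representation of it. Then each of the following conditions implies the
others.
\begin{enumerate}
\item The family stabilizes.
\item $L(k)<\infty$ for every $k$.
\item $L(k)\leq d(d-1)(k+1)$ for every $k$.
\item $T_w(0)$ has rank at most one for every word $w$ of length $\binom d2$.
\end{enumerate}
\end{thm}

\begin{proof}
If $d=1$, then $Z$ is i.i.d.\ and all four conditions hold. Let $d\geq 2$.

Theorem~\ref{length} shows that 4 implies 3, and clearly 3 implies 2. If 2 holds,
then $H_n-H_{n'}=O(\eps^{k+1})$ for $n,n'\geq L(k)$. So the coefficients of $H_n$
and $H_{n'}$ with $j\leq k$ agree, and 1 holds.

Suppose that 4 fails. By Lemma~\ref{nilpotent} the depth is infinite, that is,
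$\tau_n=0$ for all $n$. Lemma~\ref{lower} then gives
$H_n-H_{n+2r}\geq c_n\eps^{2e}$ for every $n$, where $r$ and $e$ do not depend on
$n$. If the family stabilized, then for some $n$ all coefficients of $H_n$ and
$H_{n+2r}$ with $j\leq 2e$ would agree. The difference would then be
$O(\eps^{2e+1}\log(1/\eps))$, a contradiction. So 1 implies 4.
\end{proof}

\begin{rem}
A family that does not depend on $\eps$ stabilizes exactly when $Z$ is a Markov
chain of finite order. In this special case the equivalence of 1 and 4 is
Heller's characterization of such chains~\cite{heller}, with the bound
of~\cite{bjgmp}. For general families it is not enough that $Z$ be Markov, or
even i.i.d., at $\eps=0$; see Section~\ref{binary}.
\end{rem}

The Black Hole and weak Black Hole conditions involve only $\Delta(0)$. The next
theorem identifies the weakest possible hypothesis of that kind.

\begin{thm}\label{converse}
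Let $\Phi$ be nonconstant and let $\hat\Delta$ be a stochastic matrix. Every
analytic family with $\Delta(0)=\hat\Delta$ stabilizes if and only if
$\hat\Delta$ has finite depth. If the depth is infinite, stabilization fails for
a family in which $\Delta(\eps)$ is affine in $\eps$ and irreducible for
$\eps>0$.
\end{thm}

\begin{proof}
Finite depth is sufficient by Theorems~\ref{length} and~\ref{criterion}. For the
converse, number the states so that $\Phi$ is nondecreasing. Let $\Gamma$ be the
matrix of the cyclic permutation $i\mapsto i+1 \pmod B$, and put
$$
\Delta(\eps)=(1-\eps)\hat\Delta+\eps\Gamma .
$$
This matrix is irreducible for $0<\eps\leq 1$. By (\ref{stationary}), each $p(w)$
is a rational function of $\eps$ on that interval.

Read cyclically, the word $\Phi(1)\cdots\Phi(B)$ has exactly one descent, so its
rotations $v_1,\dots,v_B$ are distinct. At $\eps=1$ the process $Z$ repeats this
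word with a uniformly distributed phase, and hence
$\big(p(v_iv_j)\big)_{i,j}=I/B$. The determinant of $\big(p(v_iv_j)\big)_{i,j}$
is therefore a nonzero rational function, and so a nonzero element of $K$. It
follows that the rows $\pi\Delta_{v_i}$ and the columns $\Delta_{v_j}\one$ both
span $K^B$. Thus $(\pi,\Delta_a,\one)$ is reduced. By Theorem~\ref{criterion},
this family stabilizes only if $\hat\Delta$ has finite depth.
\end{proof}

\subsection{Derivatives in regular families}

We now allow $\eps=(\eps_1,\dots,\eps_m)$. The entries of $\Delta$ and $\pi$ are
analytic at $0$, and they define a stationary Markov chain for $\eps$ in a convex
set $E\subseteq\mathbb R^m$ that contains $0$ and has nonempty interior. The
order of a power series is the least total degree of its nonzero terms. Write
$p_0(w)$ for the value of $p(w)$ at $0$, and call $w$ {\em allowed} if
$p_0(w)>0$. The family is {\em regular} if $p(w)$ vanishes identically for every
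$w$ that is not allowed. Each $H_n$ is then analytic at $0$.

Every family through a Black Hole is regular. Indeed, each $\Delta_a(0)$ has a
positive column, so $\Delta_w(0)\one$ is positive and all words are allowed. The
positive column also makes the stationary vector of $\Delta(0)$ unique, so $\pi$
is analytic by (\ref{stationary}).

We choose $\rho$ and $C$ as before, with a complex ball in place of the disc.
Identities such as $\sum_bp(wb)=p(w)$ hold on this ball by analytic continuation.

\begin{lem}\label{holomorphic}
Let $Z$ be a regular family such that
$\ord\kappa(a,w,b)\geq\lfloor |w|/\ell\rfloor$ for all $a,w,b$. Then $Z$ is a
Markov chain of order $\ell$ at $\eps=0$. The functions $H_n$ extend
holomorphically to a common ball about $0$ and converge uniformly there.
Moreover, for $n\geq\ell$,
$$
\ord(H_n-H_{n+1})\geq 2\min_{a,b,\,|w|=n}\ord\kappa(a,w,b).
$$
\end{lem}

\begin{proof}
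For $|w|\geq\ell$ we have $p_0(w)p_0(awb)=p_0(aw)p_0(wb)$. This is the Markov
property. It also shows that, for such $w$, the word $awb$ is allowed exactly
when $aw$ and $wb$ are. The Schwarz lemma, applied on complex lines through $0$,
gives (\ref{schwarz}).

Write $p(b|w)=p(wb)/p(w)$. Choose $c\in(0,1)$ and $\eta\in(0,\rho)$ such that, on
the ball $|\eps|\leq\eta$, we have $p(w)\neq 0$ and ${\rm Re}\,p(b|w)\geq 2c$ for
the finitely many allowed $wb$ with $|w|\leq\ell$. Then $H_0,\dots,H_\ell$ are
holomorphic on this ball. Put
$$
\theta_n=C^{n+1}c^{-2n-2}(\eta/\rho)^{\lfloor n/\ell\rfloor}.
$$
Since $\lfloor n/\ell\rfloor\geq n/(2\ell)$ for $n\geq\ell$, we may decrease
$\eta$ so that
\begin{equation}\label{small}
\sum_{n\geq\ell}(AC)^{n+2}\theta_n\leq 1/2 .
\end{equation}

We claim that $p(w)\neq 0$ and $|p(b|w)|\geq c$ on the ball for every allowed
$wb$. Suppose this is known for $|w|\leq n$, where $n\geq\ell$. Then
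$|p(u)|\geq c^{|u|}$ for all allowed $u$ with $|u|\leq n+1$. For allowed $awb$
with $\ell\leq|w|\leq n$, the function
$$
t=t(a,w,b)=\frac{\kappa(a,w,b)}{p(aw)p(wb)}
$$
is therefore holomorphic, and it satisfies
$$
|t|\leq\theta_{|w|},\qquad p(b|aw)=(1+t)\,p(b|w).
$$
Now let $w'b$ be allowed, with $|w'|=n+1$. Removing letters from the left of $w'$
until $\ell$ remain, we obtain
$$
|p(b|w')|\geq 2c\prod_{j=\ell}^n(1-\theta_j)\geq c .
$$
The claim follows by induction, and with it the bound $|t|\leq\theta_{|w|}$ for
all $|w|\geq\ell$.

For $n\geq\ell$, formula (\ref{increment}) reads
$H_n-H_{n+1}=\sum p(awb)\log(1+t)$, summed over allowed $awb$. With the principal
logarithm, the right side is holomorphic on the ball and bounded by
$2(AC)^{n+2}\theta_n$. Uniform convergence follows from (\ref{small}).

Finally, put $y=p(aw)p(wb)/p(w)$, so that $p(awb)=y(1+t)$. Both $y$ and $p(awb)$
sum to $1$ over the allowed $awb$ with $|w|=n$. Hence $\sum yt=0$, and
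\begin{equation}\label{quadratic}
H_n-H_{n+1}=\sum y\,\big((1+t)\log(1+t)-t\big)
=\sum y\left(\frac{t^2}{2}-\frac{t^3}{6}+\cdots\right).
\end{equation}
Since $\ord t=\ord\kappa$, the last assertion follows.
\end{proof}

\begin{thm}\label{derivatives}
Let $Z$ be a regular family in $m$ parameters, with $B\geq 2$. Assume one of the
following.
\begin{enumerate}
\item $\Delta(0)$ has depth at most $\ell$.
\item Each partial derivative of $H_n$ at $0$, of every order $N\geq 0$, is
independent of $n$ for large $n$, and $\ell=\binom B2$.
\end{enumerate}
Then $H$ is analytic at $0$. If $N=j_1+\cdots+j_m$ and
$n\geq\ell\lceil (N+1)/2\rceil$, then
$$
\left.\frac{\partial^N H}{\partial\eps_1^{j_1}\cdots\partial\eps_m^{j_m}}
\right|_{\eps=0}
=\left.\frac{\partial^N H_n}{\partial\eps_1^{j_1}\cdots\partial\eps_m^{j_m}}
\right|_{\eps=0}.
$$
\end{thm}

\begin{proof}
Fix $\xi\in E$ and restrict the family to $\eps=s\xi$, with $s\geq 0$ small. This
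one-parameter family has a representation of depth at most $\ell$. In case 1 this
is the hypothesis. In case 2 the restricted family stabilizes, so it follows from
Theorem~\ref{criterion} and $d\leq B$.

By (\ref{kappaorder}), the homogeneous parts of $\kappa(a,w,b)$ of degree less
than $\lfloor|w|/\ell\rfloor$ vanish at every $\xi\in E$. As $E$ has interior
points, they vanish identically. Thus Lemma~\ref{holomorphic} applies. The series
$H_n-H=\sum_{j\geq n}(H_j-H_{j+1})$ converges uniformly on a complex ball, and
each of its terms has order at least $2\lfloor n/\ell\rfloor\geq N+1$.
\end{proof}

The Black Hole theorem of~\cite{hm07} is contained in case 1 with $\ell=1$.

\begin{rem}
The same estimates give the growth of $L(k)$ for each individual regular
stabilizing family in one parameter, of rank $d\geq 2$. Compute $\tau_n$ from a
reduced representation. For $n\geq\binom d2$, Lemmas~\ref{holomorphic}
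and~\ref{lower} give
$$
2\tau_n\leq\ord(H_n-H)\leq 2\tau_n+2e .
$$
By superadditivity, $\tau_n/n$ tends to
$\gamma=\sup_{n\geq 1}\tau_n/n\in(0,\infty]$. Hence $L(k)/k\to 1/(2\gamma)$.
\end{rem}

None of the lengths in Theorems~\ref{length} and~\ref{criterion}, or in case 1 of
Theorem~\ref{derivatives}, can be reduced even by one.

\begin{thm}\label{sharp}
For every $\ell\geq 1$ there are two one-parameter families, each with
$\Delta(0)$ of depth at most $\ell$ and $\Delta(\eps)$ irreducible for $\eps>0$,
with the following properties.
\begin{enumerate}
\item The first has $L(k)=2\ell(k+1)$ for all $k\geq 0$. If $\ell=\binom d2$, it
has rank $d$, so that $L(k)=d(d-1)(k+1)$.
\item The second is regular and has $L(k)=\ell\lceil (k+1)/2\rceil$ for all
$k\geq 0$.
\end{enumerate}
\end{thm}

The construction is given in Appendix~\ref{app-sharp}.

Reading an $N$-th derivative directly from $H_n$ involves a number of words
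exponential in $N$, and~\cite{zdka2} asks for a more efficient method. For a fixed
model, the next theorem provides one. By Lemma~\ref{holomorphic} it covers every
family in Theorem~\ref{derivatives}, and so every Black Hole. It also covers some
families that do not stabilize.

\begin{thm}\label{fast}
Let $Z$ be a regular family which at $\eps=0$ is a Markov chain of order
$\ell\geq 1$, with transition probabilities $q(b|s)=p_0(sb)/p_0(s)$ for
$|s|=\ell$. Suppose that the $H_n$ extend holomorphically to a common complex
neighborhood of $0$ and converge uniformly there. Write
$$
H=-\sum_{|s|=\ell,\; sb\ {\rm allowed}}p(sb)\log q(b|s)-R(\eps).
$$
Then the Taylor coefficients of $R$ of degree at most $N$ can be computed exactly
from those of $\pi$ and $\Delta$. For fixed $A,B,\ell,m$, the number of arithmetic
operations and zero tests required is polynomial in $N$.
\end{thm}

The proof is in Appendix~\ref{app-fast}. The degree of the polynomial grows with
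$B$ and $m$, so the gain concerns high orders and not large models.

\section{Exact Stabilizing Lengths for Binary Symmetric Noise}\label{binary}

Let $X$ be a stationary Markov chain on $\{0,1\}$ with irreducible transition
matrix $\Pi=[\pi_{ij}]$ and stationary vector $\alpha=(\alpha_0,\alpha_1)$. Let
$Z$ be obtained by flipping each bit of $X$ independently with probability
$\eps$. The hidden state is the pair formed by the input bit and the noise bit.
At $\eps=0$ this is a weak Black Hole, and it is a Black Hole if all $\pi_{ij}$
are positive. If $\lambda=\det\Pi$ is zero, then $Z$ is i.i.d.\ and $L(k)=0$. For
the rest of this section we {\bf assume} $\lambda\neq 0$.

The family has the representation
$$
\alpha,\qquad T_0=\Pi\,\diag(1-\eps,\eps),\qquad T_1=\Pi\,\diag(\eps,1-\eps),
\qquad\beta=\one .
$$
All three factors in (\ref{kappa}) are now square matrices, and
$\det T_a=\lambda\eps(1-\eps)$. For $|w|=n$ this gives
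\begin{equation}\label{bsc}
\kappa(a,w,b)=(-1)^{a+b}\alpha_0\alpha_1(1-2\eps)^2\lambda^{n+1}
\eps^n(1-\eps)^n .
\end{equation}
Since $\kappa$ is not identically zero, the rank is $2$ and the representation is
reduced.

\begin{thm}\label{bscthm}
\begin{enumerate}
\item Suppose that all $\pi_{ij}$ are positive. For $n\geq 1$,
$$
H_n-H=\frac{(\alpha_0\alpha_1\lambda^{n+1})^2}{2}
\left(\sum_{a,b}\sum_{|w|=n}\frac{1}{p_0(w)p_0(aw)p_0(wb)}\right)\eps^{2n}
+O(\eps^{2n+1}),
$$
and $L(k)=\lceil (k+1)/2\rceil$.
\item Suppose that $\pi_{00}=0$ or $\pi_{11}=0$. For $k\geq 0$,
$$
H_{2k}-H=\Theta(\eps^k),\qquad
H_{2k+1}-H=\Theta\big(\eps^{k+1}\log(1/\eps)\big),
$$
and $L(k)=2k+2$.
\item The expansion about a crossover probability $\hat\eps\in(0,1)$ never
stabilizes.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{1.} By Theorem~\ref{derivatives}, $H_{n+1}-H=O(\eps^{2n+2})$. Substituting
(\ref{bsc}) in (\ref{quadratic}) gives the stated leading term, which is positive.
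By (\ref{oneword}) and (\ref{bsc}), $H_0-H$ does not tend to zero. So $L(k)$ is
the least $n$ with $2n\geq k+1$.

\textbf{2.} By symmetry we may assume $\pi_{11}=0$. An input word of length $j$
with positive probability contains at least $\lfloor j/2\rfloor$ zeros, and the
input $1010\cdots$ attains this number. So the output word consisting of $j$ ones
has probability $\Theta(\eps^{\lfloor j/2\rfloor})$.

Apply (\ref{oneword}) with all letters of $awb$ equal to $1$, and write
$x=p(awb)$ and $y=p(aw)p(wb)/p(w)$. For $n=2k$ we have $x=\Theta(\eps^{k+1})$ and
$y=\Theta(\eps^k)$, so $\varphi(x,y)=\Theta(\eps^k)$. For $n=2k+1$ we have
$x=\Theta(\eps^{k+1})$ and $y=\Theta(\eps^{k+2})$, so
$\varphi(x,y)=\Theta(\eps^{k+1}\log(1/\eps))$. This proves both lower bounds.

Theorem~\ref{length} gives $H_{2k}-H=O(\eps^k)$. It also gives
$H_{2k+1}-H_{2k+2}=O(\eps^{k+1/2})$. This difference is a series in $\eps^j$ and
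$\eps^j\log\eps$ with integer $j$, so it is in fact $O(\eps^{k+1}\log(1/\eps))$.
Adding $H_{2k+2}-H=O(\eps^{k+1})$ gives the remaining upper bound.

\textbf{3.} The representation is still reduced when $\eps-\hat\eps$ is taken as
the parameter, and every $T_w(\hat\eps)$ is invertible. Apply
Theorem~\ref{criterion}.
\end{proof}

\begin{rem}
Case 2 includes the example in which Ordentlich and Weissman~\cite{ow} found an
$\eps\log\eps$ term. Comparing cases 1 and 2, we see that one forbidden
transition multiplies the stabilizing length by about four.
\end{rem}

\begin{rem}
Let all $\pi_{ij}$ be positive and take $\hat\eps=1/2$. There $Z$ is i.i.d., but
the expansion does not stabilize. On the other hand, $\Delta(1/2)$ is strictly
positive. Near such a matrix the $H_n$ extend holomorphically to a common complex
neighborhood and converge uniformly, by the proof of Theorem~1.1 of~\cite{hm06}.
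So Theorem~\ref{fast} still computes the derivatives of $H$ of every order. The
second derivative at this point was found in~\cite{hm07}; see~\cite{pfister} for
more general channels in high noise.
\end{rem}

\section*{Appendices}\appendix

\section{Proof of Sharpness of the Stabilizing Lengths}\label{app-sharp}

We prove Theorem~\ref{sharp}. The idea of running through pairs of states one
after another is familiar from extremal examples for the memory of finite
automata~\cite{gill}; compare the tightness result for Markov order
in~\cite{bjgmp}. Here we close the sequence of pairs into a cycle, using a matrix
whose determinant has order one.

\medskip\noindent\textbf{The matrices.}
Let $d$ be the least integer with $\binom d2\geq\ell$. Choose distinct subsets
$P_t=\{i_t<j_t\}$ of $\{1,\dots,d\}$ for $t=1,\dots,\ell$, and put
$P_{\ell+1}=P_1$. For the first and second family respectively, let
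$$
J=\begin{bmatrix}0&1\\ \eps&0\end{bmatrix}
\qquad\mbox{and}\qquad
J=\begin{bmatrix}1&1\\ 1&1+\eps\end{bmatrix}.
$$
The alphabet consists of letters $a_1,\dots,a_\ell$ and letters $[i,j]$ for
$1\leq i,j\leq d$. Put $\delta=1/(4\ell)$. The $d\times d$ matrix $T_{a_t}$
vanishes outside the block with rows $P_t$ and columns $P_{t+1}$. That block is
$\delta I$ for $t<\ell$ and $\delta J$ for $t=\ell$. Let $1-\sigma_i$ be the
$i$-th row sum of $\sum_tT_{a_t}$, so that $\sigma_i\geq 1/4$ for
$0\leq\eps\leq 1$. The matrix $T_{[i,j]}$ has the single nonzero entry
$\sigma_i/d$, in position $(i,j)$.

The sum of all these matrices is stochastic and strictly positive, also at
$\eps=0$. Its stationary vector $\alpha$ is thus analytic and positive at $0$. Put
$\beta=\one$.

\medskip\noindent\textbf{The hidden chain.}
Take as states the pairs $(j,b)$ for which column $j$ of $T_b$ is not identically
zero, and set
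$$
\Delta\big((i,a),(j,b)\big)=T_b(i,j),\qquad \Phi(j,b)=b,\qquad
\pi(j,b)=(\alpha T_b)_j .
$$
Then $\Delta$ is stochastic and $\pi$ is stationary. The letters $[i,j]$ make
$\Delta$ irreducible for $\eps>0$. For a nonempty word $w$, the entry
$\Delta_w((i,a),(j,b))$ equals $T_w(i,j)$ if $w$ ends in $b$, and is zero
otherwise. Hence $p(w)=\alpha T_w\one$, and the rank of $\Delta_w(0)$ is at most
that of $T_w(0)$.

\medskip\noindent\textbf{The depth.}
At $\eps=0$, only the letters $a_1,\dots,a_{\ell-1}$ have matrices of rank
greater than one. The product $T_{a_t}T_{a_s}$ has rank at most
$|P_{t+1}\cap P_s|$. So a nonempty word $w$ with ${\rm rank}\;T_w(0)\geq 2$ must
have the form $a_ta_{t+1}\cdots a_s$ with $s<\ell$, and then $|w|<\ell$. Thus
$\Delta(0)$ has depth at most $\ell$.

In the second family every entry of every $T_a$ is identically zero or positive
at $0$, so that family is regular. Theorems~\ref{length} and~\ref{derivatives}
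now give the required upper bounds on $L(k)$.

\medskip\noindent\textbf{The lower bounds.}
For $\nu\geq 0$, take
$$
w=(a_1\cdots a_\ell)^\nu a_1\cdots a_{\ell-1},\qquad n=|w|=(\nu+1)\ell-1,\qquad
a=[1,j_1],\qquad b=[i_\ell,1].
$$
The matrix $T_w$ vanishes outside the block with rows $P_1$ and columns $P_\ell$,
and this block is $\delta^nJ^\nu$. (If $w$ is empty, then $\ell=1$ and $d=2$, so
this remains true.) The row $\alpha T_a$ is supported on the coordinate $j_1$, and
the column $T_b\one$ on the coordinate $i_\ell$. Their nonzero entries are
positive at $0$.

For the first family take $\nu=2k+1$, so that $J^\nu=\eps^kJ$. Then $p(w)$ has
order $k$, while $p(aw)$, $p(wb)$ and $p(awb)$ have order $k+1$. So
$p(aw)p(wb)/p(w)$ has order $k+2$. By (\ref{oneword}), $H_n-H$ is at least a
positive multiple of $\eps^{k+1}\log(1/\eps)$. Therefore
$$
L(k)\geq n+1=2\ell(k+1).
$$
The rank $d'$ of this family is at most $d$. If $\ell=\binom d2$,
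Theorem~\ref{criterion} gives $d(d-1)=L(0)\leq d'(d'-1)$, so $d'=d$.

For the second family take $\nu=\lfloor k/2\rfloor$. In (\ref{kappa}) we may
restrict the left factor to the columns $P_1$ and the right factor to the rows
$P_\ell$. Both restrictions are invertible at $0$, and $\det J=\eps$. Hence
$\ord\kappa(a,w,b)=\nu$. By (\ref{oneword}), $H_n-H$ is at least a positive
multiple of $\eps^{2\nu}$. Since $2\nu\leq k$,
$$
L(k)\geq n+1=\ell\lceil (k+1)/2\rceil .
$$
This completes the proof. \qed

\section{Computation of the Taylor Coefficients}\label{app-fast}

We prove Theorem~\ref{fast}. Sums of integer powers of word probabilities can be
computed from tensor powers of the matrices, as is done for R\'enyi entropies
in~\cite{bs}. We reduce the Taylor coefficients of $H$ to finitely many weighted
sums of this kind, and use symmetric powers to keep the dimension polynomial. All
sums below run over allowed words, and $\equiv$ denotes equality modulo terms of
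degree greater than $N$ in $\eps$.

\medskip\noindent\textbf{Reduction to power sums.}
Put
$$
D_n=\sum_{|w|=n}p(w)\log\frac{p(w)}{p_0(w)},\qquad
S_j(n)=\sum_{|w|=n}p(w)^jp_0(w)^{1-j}.
$$
If $|w|\geq\ell$ and $s$ is the suffix of $w$ of length $\ell$, then
$p_0(wb)=p_0(w)q(b|s)$. Hence, for $n\geq\ell$,
$$
H_n=-\sum_{|s|=\ell,\;b}p(sb)\log q(b|s)-(D_{n+1}-D_n).
$$
By uniform convergence on a complex neighborhood, each Taylor coefficient of
$D_{n+1}-D_n$ tends to the corresponding coefficient of $R$.

Apply the expansion
$$
x\log x=(x-1)+\sum_{i\geq 2}\frac{(1-x)^i}{i(i-1)}
$$
to $x=p(w)/p_0(w)$, for which $1-x$ has order at least one. Multiply by $p_0(w)$
and sum over $w$. The linear terms cancel, and we are left with
\begin{equation}\label{powers}
D_n\equiv\sum_{i=2}^N\frac{1}{i(i-1)}\sum_{j=0}^i(-1)^j\binom ijS_j(n).
\end{equation}

\medskip\noindent\textbf{A linear recursion.}
Let $y$ be a column of $B$ indeterminates. For $0\leq j\leq N$, $|s|=\ell$ and
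$n\geq\ell$, define
$$
\Psi^n_{j,s}(y)=\sum_{|w|=n,\; w\ {\rm ends\ in}\ s}
p_0(w)^{1-j}\,(\pi\Delta_wy)^j .
$$
This is a homogeneous polynomial of degree $j$ in $y$. We have
$S_j(n)=\sum_s\Psi^n_{j,s}(\one)$, and
$$
\Psi^{n+1}_{j,s'}(y)=\sum_{sb\ {\rm ends\ in}\ s'}q(b|s)^{1-j}\,
\Psi^n_{j,s}(\Delta_by).
$$
After truncation at degree $N$ in $\eps$, the collection
$\Psi^n=(\Psi^n_{j,s})_{j,s}$ lies in a real vector space of dimension at most
$$
A^\ell\binom{N+B}{B}\binom{N+m}{m}.
$$
The recursion takes the form $\Psi^{n+1}=M\Psi^n$, with $M$ independent of $n$.
In the monomial basis, the entries of $M$ and of $\Psi^\ell$ are found by
multiplying out products of at most $N$ linear forms in $y$, truncating in $\eps$
at each step. This takes polynomially many operations. By (\ref{powers}), any
given coefficient of $D_{\ell+n+1}-D_{\ell+n}$ of degree at most $N$ has the form
$$
a_n=zM^n\Psi^\ell
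$$
for an explicit row vector $z$.

\medskip\noindent\textbf{Passing to the limit.}
We know that $a_n$ converges, and we need its limit $a_\infty$. Write the
characteristic polynomial of $M$ as $(x-1)^h\psi(x)$ with $\psi(1)\neq 0$. The
sequence $b_n=zM^n\psi(M)\Psi^\ell$ converges to $\psi(1)a_\infty$. By the
Cayley--Hamilton theorem its $h$-th difference vanishes, so it is a polynomial in
$n$. Being convergent, it is constant. Thus
$$
a_\infty=\frac{z\,\psi(M)\,\Psi^\ell}{\psi(1)}.
$$
The characteristic polynomial, its factor $\psi$ and this quotient can all be
computed with a number of arithmetic operations and zero tests polynomial in the
size of $M$. There are $\binom{N+m}{m}$ coefficients to compute, so the total is
polynomial in $N$. \qed

\begin{thebibliography}{99}

\bibitem{aapk} Y. Aragon\'es-Soria, J. {\AA}berg, C.-Y. Park and M. J.
Kastoryano. Classical restrictions of generic matrix product states are
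quasi-locally Gibbsian. arXiv:2010.11643.

\bibitem{bjgmp} M.-P. B\'eal, V. Jug\'e, E. Gilburg, J. Mairesse and D. Perrin.
Sofic measures. arXiv:2604.11212.

\bibitem{br} J. Berstel and C. Reutenauer. {\em Noncommutative Rational Series
with Applications}. Cambridge University Press, 2011.

\bibitem{bs} J. Breitner and M. Skorski. Analytic formulas for R\'enyi entropy of
hidden Markov models. arXiv:1709.09699.

\bibitem{gill} A. Gill. On the bound to the memory of a sequential machine. {\em
IEEE Trans. Electronic Computers}, EC-14, 1965.

\bibitem{hm06} G. Han and B. Marcus. Analyticity of entropy rate of hidden Markov
chains. {\em IEEE Trans. Inform. Theory}, 52, 2006. arXiv:math/0507235.

\bibitem{hm07} G. Han and B. Marcus. Derivatives of entropy rate in special
families of hidden Markov chains. {\em IEEE Trans. Inform. Theory}, 53, 2007.
arXiv:cs/0603059.

\bibitem{hm10} G. Han and B. Marcus. Asymptotics of entropy rate in special
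families of hidden Markov chains. {\em IEEE Trans. Inform. Theory}, 56, 2010.
arXiv:0810.2144.

\bibitem{hm12} G. Han and B. Marcus. Concavity of mutual information rate for
input-restricted finite-state memoryless channels at high SNR. arXiv:1007.4604.

\bibitem{heller} A. Heller. On stochastic processes derived from Markov chains.
{\em Ann. Math. Statist.}, 36, 1965.

\bibitem{ow} E. Ordentlich and T. Weissman. New bounds on the entropy rate of
hidden Markov processes. {\em IEEE Information Theory Workshop}, San Antonio,
2004.

\bibitem{pfister} H. D. Pfister. The capacity of finite-state channels in the
high-noise regime. arXiv:1001.1214.

\bibitem{zdka1} O. Zuk, E. Domany, I. Kanter and M. Aizenman. From finite-system
entropy to entropy rate for a hidden Markov process. arXiv:cs/0510016.

\bibitem{zdka2} O. Zuk, E. Domany, I. Kanter and M. Aizenman. Taylor series
expansions for the entropy rate of hidden Markov processes. arXiv:cs/0510005.

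\bibitem{zkd} O. Zuk, I. Kanter and E. Domany. The entropy of a binary hidden
Markov process. arXiv:cs/0507060.

\end{thebibliography}

\end{document}
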